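\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}
\newcommand{\FF}{{\mathbb{F}}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\GU}{\operatorname{GU}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\GSp}{\operatorname{GSp}}
\newcommand{\EE}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bZ}{\mathbf{Z}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\begin{document}

\title{Obstructions to Weak Adequacy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An irreducible linear group is weakly adequate if its semisimple elements span the full matrix algebra. This is one of the hypotheses in Thorne's automorphy lifting theorems. Guralnick asked for all irreducible modules of quasisimple groups for which it fails because there are too few semisimple elements. We show that there are exactly three: two for the Tits group in characteristic $2$, and a new one for the Thompson sporadic group in characteristic $3$. We also show that the Steinberg modules of $\Sp_{2n}(2)$ and $\Sp_{2n}(3)$ are never weakly adequate. Finally, we give an exact criterion in the presence of a normal $p'$-subgroup, and use it to answer Guralnick's question on $p$-solvable groups in the negative.
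\end{abstract}

\maketitle

\section{Introduction}

Throughout, $k$ is an algebraically closed field of characteristic $p>0$, $G$ is a finite group and $V$ is an irreducible $kG$-module. Write $G_{p'}$ for the set of $p'$-elements of $G$. In the formulation of \cite{G2}, the pair $(G,V)$ is {\it adequate} in the sense of Thorne \cite{T} when:
\begin{enumerate}
\item $H^1(G,k)=0$;
\item $\dim V$ is prime to $p$;
\item $H^1(G,V\otimes V^*)=0$; and
\item the image of $G_{p'}$ spans $\EE(V)$.
\end{enumerate}
A pair satisfying (4) is called {\it weakly adequate}.

Faithful modules with $p\ge 2\dim V+2$ are adequate \cite{GHTT}. Weak adequacy holds whenever $p>\dim V$ \cite{GHT1}, and for almost all irreducible modules of $\SL_2(p^a)$ \cite{GHT2}. The first failures of (4) were found by Guralnick \cite{G2}. All of them are imprimitive, except that the Tits group has $2048$-dimensional irreducible modules in characteristic $2$ and fewer than $2048^2$ elements of odd order. This was still the only known primitive example in \cite{GHT2}.

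Question 1.9 of \cite{G2} asks for all examples of this kind with $G$ quasisimple. Our main result gives the complete list.

\begin{theorem}\label{main}
Let $G$ be a finite quasisimple group and $V$ an irreducible $kG$-module. Then $(\dim V)^2>|G_{p'}|$ if and only if one of the following holds:
\begin{enumerate}
\item $G={^2}F_4(2)'$, $p=2$, and $V$ is one of the two irreducible modules of dimension $2048$; or
\item $G$ is the Thompson group $Th$, $p=3$, and $V$ is the irreducible module of dimension $190373976$.
\end{enumerate}
\end{theorem}

The module in (2) is primitive, because no proper subgroup of $Th$ has index dividing its dimension. The proof uses the classification of finite simple groups, the bounds on $|G_{p'}|$ in \cite{BPS,Gt}, and a theorem of Larsen, Malle and Tiep \cite{LMT} on unipotent character degrees. Finitely many small groups are treated using the tables in \cite{At,M}.

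Counting is not the only obstruction, even in defining characteristic.

\begin{theorem}\label{steinberg}
Let $p\in\{2,3\}$ and $n\ge1$. The Steinberg module of $\Sp_{2n}(p)$ is not weakly adequate.
\end{theorem}

The case $n=1$ is noted in \cite[\S3]{GHT1}, where it is explained by the fact that the $p'$-elements generate a proper subgroup. For $n\ge3$ the group is quasisimple and the module is primitive, since there is no proper subgroup of $p$-power index \cite{G1}. Moreover, $(\dim V)^2/|G_{p'}|$ tends to $0$ as $n$ grows.

Now let $N$ be a normal $p'$-subgroup of $G$. Let $V_1$ be a homogeneous component of $V$ for $N$, with stabilizer $K$. By Clifford theory $V_1=U\otimes W$, where $N$ acts irreducibly on $U$ and trivially on $W$. Each $x\in K$ acts as $a(x)\otimes b(x)$, where $b(x)\in\GL(W)$ is determined up to a scalar.

\begin{theorem}\label{criterion}
With this notation, $(G,V)$ is weakly adequate if and only if, for every $g\in G$, the set $\{b(x) \mid x\in K,\ gx\in G_{p'}\}$ spans $\EE(W)$.
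\end{theorem}

If $\dim W=1$, the condition says that every coset of $K$ contains a $p'$-element. Question 5.6 of \cite{G2} asks whether this is always enough when $G$ is $p$-solvable, $N=O_{p'}(G)$, and no noncentral normal $p'$-subgroup acts homogeneously on $V$. It is not.

\begin{theorem}\label{solvable}
For every prime $p$ there are a solvable group $G$ and a faithful irreducible $kG$-module $V$ such that, with $N=O_{p'}(G)$:
\begin{enumerate}
\item no noncentral normal $p'$-subgroup acts homogeneously on $V$;
\item every coset $gK$ contains a $p'$-element; and
\item $(G,V)$ is not weakly adequate.
\end{enumerate}
\end{theorem}

These results settle the two questions, but they fall short of a classification of all weakly adequate modules of quasisimple groups.

In the next section we reduce Theorem \ref{main} to an inequality for character degrees and treat the small groups. The following two sections deal with alternating groups and groups of Lie type. Theorem \ref{steinberg} is proved in Section \ref{sec:st}, and Theorems \ref{criterion} and \ref{solvable} in the last section.

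\section{Small Groups}

Let $G$ be quasisimple and $S=G/Z(G)$. Put
\[
\delta=\delta_p(S)=|S_{p'}|/|S|.
\]
Passing to a quotient of $G$ does not increase the number of $p'$-elements, and the two groups in Theorem \ref{main} have trivial Schur multiplier. So we may assume that $V$ is faithful. Then $Z(G)$ is cyclic of order $z$ prime to $p$, and $|G_{p'}|=z\delta|S|$.

The module $V$ is a constituent of the reduction of a faithful irreducible complex character $\chi$. Hence $(\dim V)^2\le|G_{p'}|$ provided that
\begin{equation}\label{goal}
\chi(1)^2\le z\delta|S|.
\end{equation}
Since $\chi(1)^2\le|S|$, this holds whenever $z\delta\ge1$.

For the infinite families we use the following bounds. The first three are from \cite{BPS} and the last is from \cite{Gt}.

\begin{lemma}\label{known}
Let $S$ be a nonabelian simple group and $p$ a prime.
\begin{enumerate}
\item If $S=A_n$, then $\delta\ge 26/(27\sqrt n)$.
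\item If $S$ is classical with natural module of dimension $N$, then $\delta>1/(2N)$.
\item If $S$ is exceptional of Lie type, then $\delta>1/15$.
\item If $S$ is exceptional of Lie type in characteristic other than $p$, then $\delta\ge3577/18432>0.194$.
\end{enumerate}
\end{lemma}

Let $\mathcal L$ consist of the sporadic groups, the Tits group, the groups $A_n$ with $5\le n\le13$, and the following groups (in the notation of \cite{At}):
\begin{gather*}
L_2(7),\ L_3(3),\ L_3(4),\ L_4(3),\ L_5(2),\\
U_3(3),\ U_4(2),\ U_4(3),\ U_5(2),\ U_6(2),\\
S_6(2),\ S_8(2),\ S_6(3),\ O_7(3),\ O_8^\pm(2),\ O_8^\pm(3),\ O_{10}^\pm(2),\\
Sz(8),\ G_2(3),\ G_2(4),\ {^3}D_4(2),\ F_4(2),\ {^2}E_6(2).
\end{gather*}
This list includes every simple group with an exceptional Schur multiplier.

\begin{lemma}\label{small}
Theorem \ref{main} holds if $S\in\mathcal L$.
\end{lemma}

\begin{proof}
We use the character degrees and centralizer orders in \cite{At}. The number $\delta$ is the sum of $1/|C_S(x)|$ over representatives $x$ of the $p'$-classes. Let $\beta(S)$ be the square of the largest character degree of $S$, divided by $|S|$.

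For $S\in\mathcal L$ not listed in the table below, $\beta(S)<1/4$ and $\delta>1/4$ for all $p$. For the other groups, the table gives an upper bound for $\beta(S)$ and a lower bound for $\delta$. The lower bound holds for all $p$, except for $p=2$ when $S={^2}F_4(2)'$ and for $p=3$ when $S=Th$.
\[
\begin{array}{c|cc||c|cc}
S&\beta(S)&\delta&S&\beta(S)&\delta\\ \hline
A_5&.417&.600&M_{11}&.382&.437\\
A_6&.278&.600&M_{12}&.326&.328\\
A_7&.487&.625&M_{22}&.335&.695\\
A_9&.258&.320&M_{23}&.402&.617\\
A_{11}&.268&.492&M_{24}&.442&.473\\
L_2(7)&.381&.625&Ru&.097&.195\\
L_3(3)&.271&.437&Th&.400&.428\\
U_4(2)&.254&.358&{^2}F_4(2)'&.234&.740\\
Sz(8)&.285&.571&&&
\end{array}
\]
Apart from the two excluded pairs, this proves \eqref{goal} when $z=1$. If $z\ge3$, then $z\delta\ge1$ in every case. If $z=2$, then $p$ is odd, and either $\delta\ge1/2$, or $\delta>1/4$ and all faithful irreducible characters satisfy $\chi(1)^2<|S|/2$. So \eqref{goal} holds for the proper covers as well.

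The Tits group has $3290625$ elements of odd order, and
\[
1728^2<3290625<2048^2.
\]
Its two characters of degree $2048$ have $2$-defect zero, so they remain irreducible modulo $2$. Its other character degrees are at most $1728$. This gives case (1) of the theorem.

Finally let $S=Th$, of order $90745943887872000$, and $p=3$. The nonidentity $3'$-classes have the following centralizer orders:
\[
\begin{array}{ccccccc}
2A&4A&4B&5A&7A&8A&8B\\
92897280&387072&7680&3000&1176&384&96\\[4pt]
10A&13A&14A&19A&20A&28A&31A,B\\
120&39&56&19&20&28&31
\end{array}
\]
Adding up the class sizes gives
\[
|S_{3'}|=24413454327808000=15886\,|S|/3^{10}.
\]
The largest character degree is $190373976=2^3\cdot3^{10}\cdot13\cdot31$. It belongs to a single character, which has $3$-defect zero, and its square exceeds $3.6\cdot10^{16}$. Every other degree is at most $111321000$, whose square is less than $1.3\cdot10^{16}$. This gives case (2).
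\end{proof}

\section{Alternating Groups}

We compare a character with those obtained by moving one node of its diagram. This idea is used for related inequalities in \cite{LMT,HHN}.

\begin{lemma}\label{alt}
If $S=A_n$ with $n\ge14$, then \eqref{goal} holds.
\end{lemma}

\begin{proof}
First let $z=1$. Then $\chi(1)\le f^\lambda$, the degree of the character of $S_n$ labelled by some partition $\lambda$. Suppose that $\lambda$ has $t$ removable nodes, so that $t(t+1)\le2n$. Restricting to $S_{n-1}$ and inducing back gives
\[
(n-t)f^\lambda=\sum_\nu f^\nu,
\]
where $\nu$ runs over the partitions other than $\lambda$ obtained by moving one node. There are at most $t(t+1)$ of these. By the Cauchy--Schwarz inequality,
\[
n!\ge (f^\lambda)^2\Bigl(1+\frac{(n-t)^2}{2n}\Bigr),
\]
and therefore
\[
\frac{\chi(1)^2}{|S|}\le\frac4{2+(\sqrt n-\sqrt2)^2}.
\]
For $n\ge41$ this is at most $26/(27\sqrt n)$, and Lemma \ref{known}(1) applies. For $14\le n\le40$, the table of largest degrees in \cite{M} gives $(f^\lambda)^2<n!/14$. Thus $\chi(1)^2/|S|<1/7<26/(27\sqrt{40})$.

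Now let $z=2$. We must show that $\chi(1)^2\le\delta\, n!$. For a partition $\lambda$ of $n$ into $\ell$ distinct parts, put $d_\lambda=2^{(n-\ell)/2}g^\lambda$, where $g^\lambda$ is the number of standard shifted tableaux of shape $\lambda$. We use the following standard facts \cite{HH}. We have $\sum d_\lambda^2=n!$, and $\chi(1)$ equals $d_\lambda/2$ or $d_\lambda/\sqrt2$ for some $\lambda$. The branching rules give
\[
d_\lambda=\sum_{\eta}\kappa_{\lambda\eta}d_\eta,\qquad
n\,d_\eta=\sum_{\nu}\kappa_{\nu\eta}d_\nu .
\]
Here $\kappa_{\lambda\eta}=0$ unless $\eta$ is a partition into distinct parts obtained by removing a node of $\lambda$. In that case $\kappa_{\lambda\eta}=\sqrt2$ if $\eta$ and $\lambda$ have the same number of parts, and $\kappa_{\lambda\eta}=1$ otherwise.

Suppose that $\lambda$ has $t$ removable nodes, and put $D=\sum_\eta\kappa_{\lambda\eta}^2$. If the last part of $\lambda$ is $1$, then $D=2t-1$, there are $t$ addable nodes, and $n\ge t^2$. Otherwise $D=2t$, there are $t+1$ addable nodes, and $n\ge t(t+1)$. In both cases $D<2\sqrt n$, and
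\[
(n-D)d_\lambda\le2\sum_\nu d_\nu,
\]
with at most $n$ partitions $\nu\ne\lambda$ in the sum. As before, this gives
\[
\frac{\chi(1)^2}{n!}\le\frac{d_\lambda^2}{2\,n!}\le\frac2{4+(\sqrt n-2)^2},
\]
which is at most $26/(27\sqrt n)$ for $n\ge18$.

For $14\le n\le17$, Cauchy--Schwarz applied to the first branching rule gives $d_\lambda^2\le D\,(n-1)!$. Here $D\le6$ if $n\le15$, and $D\le7$ if $n\le17$. So $\chi(1)^2/n!\le7/32<26/(27\sqrt{17})$.
\end{proof}

\section{Groups of Lie Type}

Let $S\notin\mathcal L$ be a simple group of Lie type in characteristic $r$. Then $G$ is a quotient of $H=\bH^F$, where $\bH$ is a simple simply connected algebraic group of rank $n$. Put $d=|Z(H)|$. Let $q$ be the absolute value of the eigenvalues of $F$ on the character group of an $F$-stable maximal torus. Thus $q$ is irrational for the Suzuki and Ree groups. The groups to be considered are:
\begin{enumerate}
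\item[(a)] those with $q\ge4$, where $q\ge8$ if $n=1$, and $S\ne L_3(4),G_2(4)$;
\item[(b)] those with $q=3$ and $n\ge4$, other than $O_8^\pm(3)$;
\item[(c)] $L_N(2)$ for $N\ge6$, $U_N(2)$ for $N\ge7$, $S_{2n}(2)$ for $n\ge5$, and $O^\pm_{2n}(2)$ for $n\ge6$;
\item[(d)] $E_6(2)$, $E_7(2)$, $E_8(2)$ and ${^2}F_4(8)$.
\end{enumerate}
We refer to \cite{C2} for the general theory and to \cite{C1} for the classes of maximal tori.

For a connected reductive group $\bC$ with $C=\bC^F$, define
\[
\omega(\bC)=q^{\dim\bC}/|C|.
\]
This is multiplicative on direct products and invariant under isogenies. Put $\omega_0=\omega(\bH)$. The order formulas give
\[
1\le\omega_0\le\prod_{i\ge2}(1-q^{-i})^{-1}.
\]
So $\omega_0$ is less than $1.74$, $1.2$ and $1.09$ for $q\ge2$, $q\ge3$ and $q\ge4$ respectively.

\begin{lemma}\label{defining}
If $p=r$, then $(\dim V)^2\le|S_{p'}|$.
\end{lemma}

\begin{proof}
The module $V$ is cyclic over a Sylow $p$-subgroup of $H$. Hence $(\dim V)^2\le|H|_p^2=d\omega_0q^{-n}|S|$. By Lemma \ref{known}, it suffices that $q^n\ge2Nd\omega_0$ in the classical case and $q^n\ge15d\omega_0$ in the exceptional case. For the groups (a)--(d) this follows from the bounds on $\omega_0$ above, except for $S_{10}(2)$. In that case $\omega_0<1.46$, which is enough.
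\end{proof}

From now on $p\ne r$. Let $\bH^*$ be the dual group, which is of adjoint type.

\begin{lemma}\label{degree}
For every irreducible character $\chi$ of $H$ there is a semisimple element $s\in(\bH^*)^F$ whose connected centralizer $\bC$ satisfies
\[
\chi(1)^2/|S|\le d\,q^{-n}\omega(\bC)^2/\omega_0 .
\]
\end{lemma}

\begin{proof}
Take a regular embedding of $\bH$ in a group with connected center, and an irreducible character lying over $\chi$. By Lusztig's Jordan decomposition, its degree is $(|H|/|C|)_{r'}\psi(1)$ for some $\bC$ as in the statement and some unipotent character $\psi$ of $C$. The Steinberg character has the largest degree among the unipotent characters \cite{LMT}, so $\psi(1)\le|C|_r$. Now use the identities $|C|_r/|C|_{r'}=q^{-n}\omega(\bC)$ and $|H|_{r'}^2/|H|=q^n/\omega_0$.
\end{proof}

Fix $s$ and $\bC$ as in Lemma \ref{degree}. Put $\omega=\omega(\bC)$ and
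\[
\mu=q^n/\omega=|C|_{r'}/|C|_r.
\]
To prove \eqref{goal}, it suffices to prove either of the equivalent inequalities
\begin{equation}\label{lie}
\delta\omega_0q^n\ge d\omega^2,\qquad \delta\omega_0\mu^2\ge dq^n .
\end{equation}
Let $\bZ$ be the connected center of $\bC$. The order formula gives
\begin{equation}\label{mu}
\mu=|\bZ^F|\prod_i|q-\epsilon_iq^{1-d_i}|,
\end{equation}
where the $d_i\ge2$ are the invariant degrees of the derived group of $\bC$ and the $\epsilon_i$ are roots of unity.

We also use the following averaging formula \cite{L}. Let $\varphi$ be a class function on a finite reductive group whose value depends only on the semisimple part of its argument. Then the mean of $\varphi$ is the average, over $w$ in the Weyl group, of its mean on the maximal torus $T_w$. Apply this to the characteristic function of the $|C|_r^2$ unipotent elements of $C$. We find that $1/\mu$ is an average of numbers $1/|T_w|$. Hence
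\begin{equation}\label{torus}
\mu\ge\min_w|T_w|\ge(q-1)^n .
\end{equation}
Apply it also to $H_{p'}$, as in \cite{BGPW}. Since $\delta=d_p|H_{p'}|/|H|$, this shows that
\begin{equation}\label{delta}
\delta \text{ is the average over } w \text{ of } d_p/|T_w|_p .
\end{equation}

\begin{lemma}\label{proportion}
If $S$ is classical with Coxeter number $h$, then $\delta\ge1/h$. Moreover, $\delta\ge1/5$ for $O_{10}^-(3)$ and $\delta>0.294$ for $E_6(2)$.
\end{lemma}

\begin{proof}
Each torus order below occurs for a proportion at least $1/h$ of the elements $w$. Here $\epsilon=-1$ in the twisted cases and $\epsilon=1$ otherwise.
\[
\begin{array}{ll}
A_{N-1}:&(q^N-\epsilon^N)/(q-\epsilon),\quad q^{N-1}-\epsilon^{N-1};\\
B_n,\ C_n:&q^n-1,\quad q^n+1;\\
D_n:&q^n-\epsilon,\quad(q^{n-1}+1)(q+\epsilon),\quad(q^{n-1}-1)(q-\epsilon).
\end{array}
\]
In each row the greatest common divisor is $d$. This is standard for the first two rows. In the third, an odd prime dividing the last two numbers forces $q^n\equiv-\epsilon$, so it does not divide the first. Also, if $8$ divides the first number, then one of the other two has $2$-part $4$. So in every case one of the listed tori has $|T_w|_p=d_p$, and \eqref{delta} gives $\delta\ge1/h$.

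For $O_{10}^-(3)$ the three orders are $244$, $164$, $320$, with proportions $1/5$, $1/8$, $1/8$. Use the last two if $p=61$ and the first otherwise.

The group $E_6(2)$ has maximal tori of the pairwise coprime orders $51$, $73$, $31$, $91$, with proportions $1/8$, $1/9$, $1/10$, $1/12$. At least three of them have order prime to $p$, so $\delta\ge1/9+1/10+1/12$.
\end{proof}

When $q$ is $2$ or $3$, the bound \eqref{torus} is too weak. The next lemma shows that $\bZ$ cannot be nearly split in those cases.

\begin{lemma}\label{roots}
Suppose that $H$ is untwisted, and let $a$ be the split rank of $\bZ$. There is a Levi subsystem $\Psi$ of rank $n-a$ such that:
\begin{enumerate}
\item if $q=2$, no root is orthogonal to $\Psi$;
\item if $q=3$, there are no roots $\alpha,\gamma,\alpha+\gamma$ all orthogonal to $\Psi$.
\end{enumerate}
\end{lemma}

\begin{proof}
The centralizer $\bL$ of the maximal split subtorus of $\bZ$ is a split Levi subgroup of semisimple rank $n-a$, and it contains $\bC$. Let $\Psi$ be its root system. A root $\alpha$ orthogonal to $\Psi$ extends to a character of $\bL$ defined over $\FF_q$, so $\alpha(s)\in\FF_q^*$. Since $\bC\le\bL$, we have $\alpha(s)\ne1$. This is impossible for $q=2$, and it forces $\alpha(s)=-1$ for $q=3$.
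\end{proof}

Let $\Phi_j$ be the $j$th cyclotomic polynomial. The orders of tori in exceptional groups with integral $q$ involve only those $\Phi_j$ with $j\le10$ or $j\in\{12,14,15,18,20,24,30\}$. For these $j\ge2$ and $q\in\{2,3\}$ one has
\begin{equation}\label{cyc}
\Phi_j(q)\ge(q^2-q+1)^{(\deg\Phi_j)/2}.
\end{equation}

\begin{lemma}\label{cross}
The inequality \eqref{lie} holds for all the groups {\rm (a)--(d)}.
\end{lemma}

\begin{proof}
Note that $dh\le(n+1)^2$ for every classical group. We distinguish five cases.

\medskip\noindent
Case 1. $q\ge4$, or $S={^2}F_4(8)$.

\medskip
Let $q\ge4$ and put $x=(q-1)^2/q$. By \eqref{torus} it suffices that $\delta x^n\ge d$. We have $x^n\ge(n+1)^2$ if $n\ge4$, if $n\ge2$ and $q\ge5$, and if $q\ge8$. The remaining classical groups have $q=4$, $n\in\{2,3\}$ and $d=1$, and then $x^n\ge2n\ge h$. For exceptional groups, $x^n>10$ if $n=2$ and $x^n>25$ if $n\ge4$, so Lemma \ref{known}(4) suffices.

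The maximal tori of ${^2}F_4(8)$ have order at least $25$ \cite{Sh}, and $0.194\cdot25^2>64=q^n$.

\medskip\noindent
Case 2. $q=3$ and $S$ is classical.

\medskip
We claim that
\begin{equation}\label{three}
\omega\le\frac32\Bigl(\frac98\Bigr)^{n-1}\ \text{in types } A,B,C,\qquad
\omega\le\frac94\Bigl(\frac98\Bigr)^{n-2}\ \text{in type } D.
\end{equation}
In the linear case, lift $s$ to $\GL_N(3)$, where $N=n+1$. Its centralizer is a product of groups $\GL_m(3^e)$, and at most two of these have $e=1$. So $\omega\le\frac23(\frac32)^2(\frac98)^{N-2}$. In the unitary case the centralizer in $\GU_N(3)$ is a product of general unitary groups, each with $\omega\le1$, and of groups $\GL_m(9^e)$. So $\omega\le\frac43(\frac98)^{N/2}$. Both bounds imply \eqref{three}.

In the other types, choose an $F$-stable maximal torus of $\bC$ with the usual coordinates $e_1,\dots,e_n$. Then $F$ acts as $3$ times a signed permutation. Partition the coordinates into blocks by joining $i$ and $j$ whenever one of $e_i\pm e_j$ is a root of $\bC$. On each block, either the roots of $\bC$ have full rank or, after changes of sign, they are the differences $e_i-e_j$. The blocks of the second kind index a basis of the rational character space of $\bZ$. Thus $|\bZ^F|$ is a product of factors $3^e\pm1$. Each factor $3-1$ comes from a block of the second kind that $F$ fixes with sign $+$.

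If $i$ and $j$ lie in two different fixed blocks of this sort, then the roots $e_i\pm e_j$ take values in $\FF_3^*\setminus\{1\}$ on $s$. Both values are therefore $-1$. Considering $e_i-e_j$, $e_j-e_l$ and their sum shows that there cannot be three such blocks. If there are two, then $(2e_i)(s)=1$. In type $C$ this makes $2e_i$ a root of $\bC$, and in type $B$ it makes $e_i$ or $e_j$ a root of $\bC$. Both are impossible for blocks of the second kind. So the factor $3-1$ occurs at most twice in type $D$ and at most once in types $B$ and $C$. Now \eqref{mu} gives \eqref{three}.

In types $A,B,C$ it follows that $3^n/\omega^2\ge\frac43(\frac{64}{27})^{n-1}$. For $n=4$ this exceeds $17$, while $dh\le16$. For $n\ge5$ it exceeds $(n+1)^2$. In type $D$ we have $3^n/\omega^2\ge\frac{16}9(\frac{64}{27})^{n-2}$. For $n\ge6$ this exceeds $(n+1)^2$. For $n=5$ it exceeds $23$, while $d/\delta\le20$ by Lemma \ref{proportion}.

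\medskip\noindent
Case 3. $q=3$ and $S$ is exceptional.

\medskip
The split rank $a$ of $\bZ$ is at most $n-2$. For ${^3}D_4$ and ${^2}E_6$ this is because the whole group has split rank $n-2$. For $F_4,E_6,E_7,E_8$ it follows from Lemma \ref{roots}(2), since the roots orthogonal to any given root contain a subsystem $A_2$.

By \eqref{mu} and \eqref{cyc}, and since $8/3>\sqrt7$, we get
\[
\mu\ge2^a7^{(n-a)/2}\ge7\cdot2^{n-2}.
\]
So $\delta\mu^2/3^n\ge0.194\cdot\frac{49}{16}(\frac43)^n$. This exceeds $1$ for $n\ge4$ and exceeds $2$ for $n=7$, as required.

\medskip\noindent
Case 4. $q=2$ and $S$ is classical.

\medskip
We may compute $\omega$ from a centralizer in $\GL_N(2)$, $\GU_N(2)$, $\Sp_{2n}(2)$ or $\Omega_{2n}^\pm(2)$. Put $\theta=(8/7)^{1/3}$ and $y=2/\theta^2>1.829$. A general unitary factor of the centralizer contributes at most $1$ to $\omega$. A factor $\GL_m(2^e)$ contributes $\prod_{i\le m}(1-2^{-ei})^{-1}$. This is at most $\theta^{em}$ if $e\ge3$, and at most $\frac43\theta^{2m-2}$ if $e=2$.

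In the linear case there is at most one factor with $e=1$ and at most one with $e=2$. Hence $\omega\le\frac43\omega_0\theta^{N-2}$. It suffices that $2y^{N-2}\ge\frac{16}9\omega_0N$, which holds for $N\ge6$.

In the unitary case every factor $\GL_m(2^e)$ has $e\ge4$, because all elements of $\FF_4^*$ have norm $1$. Hence $\omega\le\frac32\theta^N$. It suffices that $y^N\ge\frac92dN$. This holds for $N\ge7$, since $d=(3,N)$.

In the symplectic and orthogonal cases the factors $\GL_m(2^e)$ have $e\ge3$, because $X+1$ and $X^2+X+1$ are self-reciprocal. The factor acting on the fixed space of $s$ contributes at most $\omega_0$ in the symplectic case and at most $2$ in the orthogonal case. So $\omega\le\omega_0\theta^n$ and $\omega\le2\theta^{n-1}$ respectively. It suffices that $y^n\ge2n\omega_0$, respectively $y^{n-1}\ge4(n-1)$. These hold for $n\ge5$, respectively $n\ge6$.

\medskip\noindent
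Case 5. $S=E_n(2)$ with $n=6,7,8$.

\medskip
Here $d=1$ and $\omega_0>4/3$. We claim that
\begin{equation}\label{E}
\mu\ge13,\quad 22.5,\quad 33\qquad\text{for } n=6,\ 7,\ 8 \text{ respectively.}
\end{equation}
Together with Lemma \ref{proportion} for $n=6$ and Lemma \ref{known}(4) for $n=7,8$, this gives \eqref{lie}.

Let $m$ be the order of $s$, which is odd, and put $c=\dim\bZ$. We use Kac coordinates (see \cite{R}); these involve only the root datum, so they apply to elements of odd order in characteristic $2$. Let $a_0,\dots,a_n$ be the marks of the extended Dynkin diagram. The element $s$ is described by integers $s_i\ge0$ with $\sum a_is_i=m$, and the nodes with $s_i=0$ form a base for the roots of $\bC$. The set $J$ of the other nodes has size $c+1$. Let $g$ be the greatest common divisor of the $a_i$ with $i\in J$. Then $g$ divides $m$, and the order of $Z(\bC)/\bZ$ divides $g$. So $s^g\in\bZ^F$, and \eqref{mu} gives
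\[
\mu\ge\frac mg\Bigl(\frac32\Bigr)^{n-c},\qquad m\ge\sum_{i\in J}a_i .
\]

If $c=0$, then $\bC$ has at most three simple factors, so at most three of the $d_i$ equal $2$. Thus $\mu\ge(3/2)^3(7/4)^{n-3}$, which gives \eqref{E}.

Suppose that $c\ge1$ and $g>1$. As $g$ is odd, the marks show that $g=3$ and that $(n,c)$ is $(7,1)$, $(8,1)$ or $(8,2)$. Then $\mu\ge(c+1)(3/2)^{n-c}$, which again gives \eqref{E}.

Suppose that $c\ge1$ and $g=1$. Summing the $c+1$ smallest marks, and using that $m$ is odd, gives the following lower bounds for $m$:
\[
\begin{array}{c|cccccccc}
c&1&2&3&4&5&6&7&8\\ \hline
E_6&3&3&5&7&9&13\\
E_7&3&5&7&9&11&15&19\\
E_8&3&5&9&11&15&19&25&31
\end{array}
\]
These give \eqref{E} unless $c=n\ge7$. In that case $\bC$ is a torus and $\mu=|C|$ is odd. It remains to exclude $|C|\in\{19,21\}$ for $E_7$ and $|C|=31$ for $E_8$.

The number $19$ is not a product of the relevant values $\Phi_j(2)$. If $|C|$ is $21$ or $31$, the factors other than $\Phi_1$ in its order polynomial have product $\Phi_2\Phi_3$, $\Phi_3\Phi_6$ or $\Phi_5$. So the subsystem $\Psi$ of Lemma \ref{roots} has rank at most $4$. But every Levi subsystem of rank at most $4$ in $E_7$ or $E_8$ is orthogonal to some root. This contradicts Lemma \ref{roots}(1).
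\end{proof}

Theorem \ref{main} now follows from Lemmas \ref{small}, \ref{alt}, \ref{defining} and \ref{cross}.

\section{Steinberg Modules}\label{sec:st}

The obstruction behind Theorem \ref{steinberg} is the following.

\begin{lemma}\label{fixed}
Let $G$ be a normal subgroup of a finite group $\tilde G$, and suppose that $V$ extends to $\tilde G$. Let $W$ be a $k\tilde G$-module such that:
\begin{enumerate}
\item $\Hom_{\tilde G}(\EE(V),W)\ne0$; and
\item for every $s\in G_{p'}$, the group $C_{\tilde G}(s)$ fixes no nonzero vector of $W$.
\end{enumerate}
Then $(G,V)$ is not weakly adequate.
\end{lemma}

\begin{proof}
Let $\pi\colon\EE(V)\to W$ be a nonzero homomorphism. The image of $s\in G_{p'}$ in $\EE(V)$ is fixed by $C_{\tilde G}(s)$, so it lies in the proper subspace $\ker\pi$.
\end{proof}

We now prove Theorem \ref{steinberg}.

\begin{proof}
Let $G=\Sp(E)$, where $E=\FF_p^{2n}$, and let $\tilde G=\GSp(E)$. The Steinberg module $\St$ of $\tilde G$ restricts to that of $G$. Let $W$ be the $k$-space of homogeneous polynomials of degree $p-1$ on $E$. We check the two conditions of Lemma \ref{fixed}.

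The square of the Steinberg character is the average, over $w$ in the Weyl group, of the permutation characters $\Ind_{T_w}^{\tilde G}(1)$ (see \cite[\S5]{HSTZ}). The modules $\EE(\St)$ and $\Ind_{T_w}^{\tilde G}(k)$ are projective. Hence $\dim\Hom_{\tilde G}(\EE(\St),W)$ is the average of the numbers $\dim W^{T_w}$. The split torus fixes the $(p-1)$st power of a coordinate function, so this average is positive. This proves (1).

For (2), let $s\in G_{p'}$. It suffices to consider polynomials defined over $\FF_p$.

Let $p=2$. Then $W\cong E\otimes k$. A vector fixed by $C_G(s)$ lies in the nondegenerate subspace $E^s$. But $C_G(s)$ contains $\Sp(E^s)$, which fixes no nonzero vector of $E^s$.

Let $p=3$. A quadratic form on $E$ can be written uniquely as $Q(v)=\langle Xv,v\rangle$ with $X$ in the symplectic Lie algebra. Suppose that $C_{\tilde G}(s)$ fixes $Q$. Then $X$ commutes with $C_G(s)$. On each primary component of $s$, the group $C_G(s)$ acts as a symplectic, general unitary or general linear group. This action is absolutely irreducible over the field generated by $s$ on that component. So $X$ is a polynomial in $s$.

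In the algebraic group $\GSp_{2n}$, the multiplier maps the centralizer of $s$ onto the multiplicative group. The kernel is the centralizer of $s$ in $\Sp_{2n}$, which is connected. By Lang's theorem, some $h\in C_{\tilde G}(s)$ has multiplier $-1$. As $h$ commutes with $X$, we have $Q(hv)=-Q(v)$ for all $v$. Thus $Q=0$.
\end{proof}

This argument uses in an essential way that $\FF_p^*\subseteq\{\pm1\}$. We do not know the answer to the following.

\begin{question}
Let $G$ be a quasisimple group of Lie type over a field of characteristic $p$ with more than $3$ elements. Is every irreducible $kG$-module weakly adequate?
\end{question}

\section{Induced Modules}

We first prove Theorem \ref{criterion}. It refines the necessary condition in \cite[Lemma 5.1]{G2}, and the case $K=G$ is essentially \cite[Lemma 2.1]{G2}.

\begin{proof}
Let $M\subseteq\EE(V)$ be the span of the image of $G_{p'}$. Since $N$ is a normal $p'$-subgroup, $G_{p'}$ is a union of cosets of $N$. So $M$ is stable under left and right multiplication by $kN$. The image of $kN$ contains the projections onto the homogeneous components $V_i$ of $V$. Hence
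\[
M=\bigoplus_{i,j}\bigl(M\cap\Hom(V_i,V_j)\bigr).
\]
As $M$ is stable under conjugation by $G$, we have $M=\EE(V)$ if and only if $M$ contains $\Hom(V_1,gV_1)$ for all $g\in G$.

The space $M\cap\Hom(V_1,gV_1)$ is spanned by the restrictions to $V_1$ of the $p'$-elements $gx$ with $x\in K$. Composing with $g^{-1}$ identifies it with the span of the corresponding operators $a(x)\otimes b(x)$. This span is stable under right multiplication by $\EE(U)\otimes1$, which is the image of $kN$ in $\EE(V_1)$. Each $a(x)$ is invertible. So the span is the tensor product of $\EE(U)$ with the span of the $b(x)$, and the result follows.
\end{proof}

We now prove Theorem \ref{solvable}, using a variant of the wreath product construction in \cite[\S5]{G2}.

\begin{proof}
Choose an odd prime $r\ne p$ and a finite field $\FF\subset k$ containing the $r$th roots of unity. Let $Q\le\GL_r(\FF)$ be extraspecial of order $r^3$ and exponent $r$, acting irreducibly on $W=k^r$. The center of $Q$ consists of scalars, and every noncentral element of $Q$ has $1$ as an eigenvalue.

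Let $E$ be the additive group of $r\times r$ matrices over $\FF$, with $Q$ acting by left multiplication, and put $T=E\rtimes Q$. For $e\in E$ and $x\in Q$, the element $ex$ is a $p'$-element exactly when it is conjugate to $x$ under $E$. This means that $e\in(1-x)E$. Two consequences follow:
\begin{enumerate}
\item[(i)] $ex$ is a $p'$-element for every $e\in E$ and every $x\ne1$ in $Z(Q)$;
\item[(ii)] if $e$ is the identity matrix and $ex$ is a $p'$-element, then $1-x$ is invertible, so $x\in Z(Q)$.
\end{enumerate}

Let $N$ be the permutation module for $T$ on $T/Q$ over $\FF_r$. Put $G=N\rtimes T$, which is solvable. As $Q$ acts faithfully on $E$, we have $O_{p'}(T)=1$. Hence $N=O_{p'}(G)$, and $T$ acts faithfully on $N$.

Let $\lambda$ be a linear character of $N$ which is nontrivial on the coordinate indexed by the coset $Q$ and trivial on the others. Its stabilizer is $K=NQ$. Extend $\lambda$ to $K$ by making it trivial on $Q$, and put
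\[
V=\Ind_K^G(\lambda\otimes W).
\]
By Clifford theory, $V$ is irreducible with homogeneous component $V_1=\lambda\otimes W$. The kernel of $V$ meets $N$ trivially, so it centralizes $N$. Since $C_G(N)=N$, the module $V$ is faithful.

A normal $p'$-subgroup of $G$ lies in the abelian group $N$. If it acts homogeneously, it acts by scalars and so is central. This proves (1). Every coset of $K$ has the form $eK$ with $e\in E$, so (2) follows from (i). Finally, let $e$ be the identity matrix. By (ii), $b(x)$ is a scalar for every $x\in K$ with $ex\in G_{p'}$. Since $\dim W=r>1$, Theorem \ref{criterion} gives (3).
\end{proof}

\end{document}
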